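\documentclass[oneside]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dom}{dom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Divergence of Eigenfunction Expansions on the Sierpinski Gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Carleson's theorem fails for some of the simplest Laplacians and Schr\"odinger operators on the Sierpinski gasket. If the standard measure is given a nonconstant affine density, or if a linear potential is added to the standard Laplacian, with gradient along a side of the gasket, then the eigenfunction expansion of a generic continuous function diverges almost everywhere. The perturbation may be arbitrarily small, and the conclusion also holds for generic continuous densities and potentials. For the standard Laplacian itself, expansions converge in $L^p$ only when $p=2$, and for every $p<2$ they may diverge almost everywhere.
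\end{abstract}

\maketitle

\section{Introduction}

Smooth functions of the Laplacian on a nested fractal have a good $L^p$ theory. Ionescu and Rogers \cite{IR} proved that its imaginary powers, and all multipliers of Laplace transform type, are Calder\'on-Zygmund operators. This was extended to symbols of order zero in \cite{IRS} (see also \cite{DOS}). These results do not reach the sharp spectral cutoff, which governs the convergence of eigenfunction expansions. On the circle that operator is the subject of the theorems of Riesz \cite{Rie}, Carleson \cite{Car} and Hunt \cite{Hun}, and in this paper we examine their analogues on the Sierpinski gasket $K$.

Let $\mu$ and $\Delta$ be the standard measure and Laplacian on $K$, and let $\xi$ be the Euclidean coordinate along one side. For real continuous functions $a>0$ and $U$, let
\[
L=a^{-1}(-\Delta+U)
\]
act on $L^2(a\mu)$ with Neumann boundary conditions. When $U=0$ this is Kigami's Laplacian for the measure $a\mu$. We write $S_\lambda=\one_{(-\infty,\lambda]}(L)$ for the partial sums of the eigenfunction expansion, and $S^*f=\sup_\lambda|S_\lambda f|$. These do not depend on a choice of eigenbasis. We prove two theorems.

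\begin{thm}\label{thm:main}
Suppose that $a$ and $U$ are $C^1$ functions of $\xi$, and that either $a'$ has no zero, or $a$ is constant and $U'$ has no zero. Then for a residual set of $f\in C(K)$,
\[
S^*f(x)=\infty\quad\text{for almost every }x\in K.
\]
The same conclusion holds for $a=1$ and a residual set of $U\in C(K)$, and for $U=0$ and a residual set of positive $a\in C(K)$.
\end{thm}

\begin{thm}\label{thm:standard}
Let $L=-\Delta$.
\begin{enumerate}
\item If $1\le p<\infty$ and $p\ne2$, then $\sup_\lambda\|S_\lambda\|_{L^p\to L^p}=\infty$.
\item If $1\le p<2$, then $S^*f=\infty$ almost everywhere for a residual set of $f\in L^p(\mu)$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} applies to $-\Delta+\epsilon\xi$ and to the Laplacian of the measure $(1+\epsilon\xi)\mu$ for every small $\epsilon\neq0$. The corresponding operators on an interval satisfy all three classical theorems, by equiconvergence with trigonometric series \cite[Chapter I]{Tit}. We do not decide whether the expansion of an $L^p$ function, $p\ge2$, converges almost everywhere for the unperturbed operator $-\Delta$.

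Section \ref{sec:criterion} gives a criterion for divergence, and Section \ref{sec:local} constructs the functions to which we apply it. Theorem \ref{thm:standard} is proved in Section \ref{sec:standard}, and Theorem \ref{thm:main} in Sections \ref{sec:variable} and \ref{sec:generic}. Both proofs use the eigenspaces of $\Delta$ that consist of currents circulating around the holes of $K$. A linear perturbation splits such an eigenspace. We find in every cell a current whose new eigenvalue is the horizontal position of that cell. These currents behave like martingale differences, and the spectrum puts them in an order for which the partial sums add up coherently.

The closest earlier result is due to Strichartz \cite{Str05}, following experiments in \cite{OSS}. He proved that the partial sums taken at the large spectral gaps of $K$ converge uniformly for continuous functions, and in norm for $L^p$ functions; see \cite{HSTZ} for other fractals with such gaps. At a gap the cutoff agrees on the spectrum with a smooth multiplier. We know of no earlier result of the above kinds for the full sequence of partial sums. On manifolds of dimension at least two, the analogue of Theorem \ref{thm:standard}(1) comes from Fefferman's ball multiplier theorem \cite{Fef,KST}, by a different mechanism.

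Several ideas are borrowed. The splitting of eigenspaces of $K$ by a potential was studied by Okoudjou and Strichartz \cite{OS}. Ordering martingale differences by position is the device behind the divergent rearrangements of the Haar system (see \cite{NU} and \cite[Chapter 3]{KS}). The use of a reflection to produce localized modes follows Barlow and Kigami \cite{BK}, and the use of random signs follows Stein \cite{Ste}.

\section{Background}\label{sec:background}

The standard facts about $K$ recalled here can be found in \cite{Kig,StrBook}.

\subsection*{The gasket: cells, Laplacian, eigenfunctions}
Let $q_0=(0,\sqrt3/2)$, $q_1=(-1/2,0)$, $q_2=(1/2,0)$ and $F_i(x)=(x+q_i)/2$. Then $K=\bigcup_iF_iK$, and $\xi$ is the first coordinate. For a word $w\in W_n=\{0,1,2\}^n$ put $F_w=F_{w_1}\circ\dots\circ F_{w_n}$. The cell $K_w=F_wK$ has level $|w|=n$ and measure $3^{-n}$. Let $V_0=\{q_0,q_1,q_2\}$ and $V_n=\bigcup_{w\in W_n}F_wV_0$. With $\tau_w=\xi(F_wq_0)$ we have
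\begin{equation}\label{eq:tau}
\xi\circ F_w=\tau_w+2^{-|w|}\xi,\qquad \tau_w\in2^{-|w|-1}\mathbb Z,\qquad \tau_{01}=\tau_{12}=-\tfrac18 .
\end{equation}
For a function $h$ on $K$, we let $h_w$ equal $h\circ F_w^{-1}$ on $K_w$ and $0$ elsewhere.

Let $\dom\Delta$ consist of the functions of finite energy with Laplacian in $L^2(\mu)$, with no boundary condition. They are continuous, have normal derivatives at $V_0$, and satisfy the Gauss-Green formula. A continuous function that is in the domain on every cell of level $n$ belongs to $\dom\Delta$ exactly when its normal derivatives sum to zero at each point of $V_n\setminus V_0$. Let $\mathcal D_0\subset\dom\Delta$ be the subspace on which the values and normal derivatives at $V_0$ all vanish. If $h\in\mathcal D_0$, then $h_w\in\mathcal D_0\subset\dom L$ and $\Delta h_w=5^{|w|}(\Delta h)_w$. The operator $L$ has compact resolvent and continuous eigenfunctions, so $|\one_J(L)f|\le2S^*f$ for every interval $J$.

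Let $\R^3_0$ be the space of vectors in $\R^3$ whose entries sum to zero. The second Dirichlet eigenvalue $\lambda_0$ of $-\Delta$ has multiplicity two, and taking normal derivatives maps its eigenspace bijectively onto $\R^3_0$ (\cite{FS}, \cite[Section 3.3]{StrBook}). By symmetry we may write the eigenfunctions as $\Phi(I)$, $I\in\R^3_0$, so that $\|\Phi(I)\|_2=|I|$ and the normal derivatives of $\Phi(I)$ are a fixed nonzero multiple of $I$. We put $\lambda_n=5^n\lambda_0$.

\subsection*{Notation for estimates}
Constants implied by $\lesssim$, and constants called $c$ or $C$, are positive and may depend on $a$, $U$ and $p$. They do not depend on words or on the integer parameters of our constructions.

\subsection*{Flows}
We need a concrete form of the space of $1$-forms of \cite{CS,IRT}. Let $X_n$ be the space of maps $y:W_n\to\R^3_0$, with
\[
\|y\|^2=(3/5)^n\sum_{w\in W_n}|y(w)|^2 .
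\]
We call $y$ a flow, and regard $y(w)_i$ as the current leaving $K_w$ through $F_wq_i$. The divergence at $x\in V_n$ is the sum of the currents leaving cells through $x$. We embed $X_n$ in $X_{n+1}$ by $y(wi)=A_iy(w)$, where
\[
(A_iI)_i=I_i,\qquad (A_iI)_l=(I_l-I_i)/3\quad(l\ne i).
\]
This embedding is isometric, preserves the divergence on $V_n$, and gives zero divergence at the new vertices. Let $X$ be the completion of $\bigcup X_n$, and let $P_n$ be the orthogonal projection onto $X_n$.

Restriction to $K_w$ is an orthogonal projection $\one_w$ on $X$. We write $|y|_w=\|\one_wy\|$. By uniform approximation, multiplication by a continuous function $\phi$ is defined on $X$ and has norm at most $\|\phi\|_\infty$. For a flow $y$, we denote by $y_w$ its copy in $K_w$ with all currents multiplied by $(5/3)^{|w|/2}$, so that $\|y_w\|=\|y\|$.

Let $\zeta\in X_1$ be a divergence-free unit flow, which circulates around the central hole. It is invariant under rotation, so $\zeta\perp X_0$, and the copies $\zeta_w$ are orthonormal. Let $Z$ be their closed span and let $Z^+=X_0\oplus Z$. Both spaces are preserved by every $P_n$. A flow in $X_{n+1}$ with zero divergence off $V_n$ is the sum of a flow in $X_n$ and multiples of the $\zeta_w$, $|w|=n$. Therefore $Z\cap X_n$ consists of the divergence-free flows in $X_n$, and $Z^+\cap X_n$ of those that are divergence-free off $V_0$. For $z\in Z^+$, the restriction $\one_wz$ is a copy of an element of $Z^+$, and we call $(P_{|w|}z)(w)$ the corner currents of $z$ on $K_w$.

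\subsection*{The Kusuoka measure}
The operators $B_i=(3/5)^{1/2}A_i$ on $X_0=\R^3_0$ are symmetric, with eigenvalues $(3/5)^{1/2}$ and $(1/15)^{1/2}$, and $\sum B_i^2=1$. With $B_w=B_{w_n}\cdots B_{w_1}$ we have $\one_wg=(B_wg)_w$ for $g\in X_0$. The Kusuoka measure \cite{Kus} is the probability $\nu(w)=\frac12\operatorname{tr}(B_w^*B_w)$ on $W_n$. Note that $|B_wg|^2\le2\nu(w)|g|^2$. Let $H_n=-\sum_{w\in W_n}\nu(w)\log\nu(w)$.

We need to know that $\log\nu(w)$ fluctuates on the scale $\sqrt n$. Results of this kind are familiar for products of random matrices, and here symmetry gives a short proof.

\begin{lem}\label{lem:kusuoka}
There are constants $0<c_0<C_0$ with the following properties.
\begin{enumerate}
\item If a function $\phi$ on $W_n$ is invariant under permutations of the alphabet and $|g|=1$, then $\sum\phi(w)|B_wg|^2=\sum\phi(w)\nu(w)$.
\item $|H_{m+n}-H_m-H_n|\le\log2$ and $0\le H_{n+1}-H_n\le\log3$.
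\item $\nu\{w\in W_n:|\log\nu(w)+H_n|>t\}\le2e^{-c_0t^2/n}$.
\item For large $n$, both sets
\[
\Omega_n^\pm=\bigl\{w\in W_n:\ c_0\sqrt n\le\pm(\log\nu(w)+H_n)\le C_0\sqrt n\bigr\}
\]
have $\nu$-measure at least $c_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The left side in (1) is a quadratic form in $g$ that is invariant under permutations of the coordinates. It is thus a multiple of $|g|^2$, and the trace identifies the multiple.

Give $W_n$ the law $\nu$. Let $M_j$ be the conditional expectation of $\log\nu(w)$ given the first $j$ letters. The conditional law $\nu'$ of the remaining letters is a convex combination of measures $v\mapsto|B_vg|^2$ with $|g|=1$. Hence $\nu'\le2\nu$, and $\sum\nu'\log\nu=-H_{n-j}$ by (1). It follows that
\[
M_j=\log\nu(w_1\dots w_j)-H_{n-j}+e_j,\qquad e_j=\sum\nu'\log(\nu'/\nu)\in[0,\log2].
\]
Taking expectations proves the first part of (2), and the second is a general property of entropy. Every letter has conditional probability at least $1/15$. So the martingale $M_j$ has bounded increments, and Azuma's inequality gives (3).

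Now consider the next four letters. The top eigenvectors of the $B_i$ span three lines at equal angles, so some word $iiii$ has conditional probability at least $\frac12(3/5)^4>4\cdot3^{-4}$. Some other word has conditional probability at most $3^{-4}$. The corresponding values of $M_{j+4}$ differ by at least $\log2$, and both have conditional probability at least $15^{-4}$. Thus the centered variable $M_n-M_0=\log\nu(w)+H_n$ has variance $\gtrsim n$. By (3) its fourth moment is $\lesssim n^2$, so its positive and negative parts both have expectation $\gtrsim\sqrt n$. The Paley-Zygmund inequality and (3) give (4).
\end{proof}

The next lemma moves a flow onto the cells where its amplitude is large, or small, without changing its projection to a coarser level.

\begin{lem}\label{lem:theta}
Let $n$ be large, let $\Omega$ be $\Omega_n^+$ or $\Omega_n^-$, and let $y\in X_m$.
\begin{enumerate}
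\item The flow $\Theta y=\nu(\Omega)^{-1}\sum_{w\in W_m}\sum_{v\in\Omega}\one_{wv}y\in X_{m+n}$ satisfies
\[
P_m\Theta y=y,\qquad\|\Theta y\|\lesssim\|y\|,\qquad|\Theta y|_{wv}^2\lesssim|y|_w^2\,\nu(v).
\]
\item For each $w\in W_m$, the words $v\in\Omega$ with $|y|_{wv}^2\ge\frac12|y|_w^2\,\nu(v)$ have $\nu$-measure at least $c_0/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Working cell by cell, we may assume that $m=0$ and $\|y\|=1$. Lemma \ref{lem:kusuoka}(1) gives $\sum_{v\in\Omega}B_v^*B_v=\nu(\Omega)$, which implies (1). If $\Omega'$ is the set in (2), the same identity gives $\nu(\Omega)\le\frac12\nu(\Omega)+2\nu(\Omega')$.
\end{proof}

\section{A Criterion for Divergence}\label{sec:criterion}

In this section we reduce divergence almost everywhere to the construction of a single function whose small copies have large partial sums. Throughout, $Y$ is a finite union of cells and $1\le p\le2$.

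\begin{defn}\label{def:block}
A bounded function $b$ with $\int b\,d\mu=0$ is a \emph{$(p,A)$-block on $Y$} if there are a positive $\beta\ge\|b\|_p^p$ and an integer $N$ with the following property. For every sufficiently small cell $K_\omega\subset Y$ there are $N$ intervals $J$ such that
\[
\mu\bigl\{x\in K_\omega:\ \max_J|\one_J(L)b_\omega(x)|>A\bigr\}\ge2\beta\mu(K_\omega).
\]
\end{defn}

\begin{thm}\label{thm:criterion}
If $b$ is a $(p,A)$-block on $Y$ and $0<\epsilon<1$, then there is $f\in C(K)$ with
\[
\|f\|_p^p\le11,\qquad\|f\|_\infty\le(10/\epsilon)^{1/p}+\|b\|_\infty,\qquad\mu\{x\in Y:S^*f(x)\le A/6\}\le2\epsilon .
\]
\end{thm}

\begin{proof}
Replace $b$ by its averages on the cells of a high level. This does not increase any of its norms, and it changes $b$ by an arbitrarily small amount in $L^2$. Since $N$ is fixed, Chebyshev's inequality lets us assume that $b$ is a step function and that
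\begin{equation}\label{eq:block}
\mu\{x\in K_\omega:S^*b_\omega(x)>A/3\}\ge\beta\mu(K_\omega)
\end{equation}
for all small cells in $Y$.

Put $M=(10/\epsilon)^{1/p}$ and $A_i=(1+2^{-i})A/6$. We construct step functions $f^i$, increasing sets $D_i\subset Y$ and numbers $\Lambda_i$ such that $\max_{\lambda\le\Lambda_i}|S_\lambda f^i|>A_i$ on $D_i$. Begin with $f^0=0$, $D_0=\emptyset$ and $\Lambda_0=0$. Let $O_i=\{x\in Y\setminus D_i:|f^i(x)|\le M\}$, and stop if $\mu(O_i)\le\epsilon$.

Otherwise choose a large level $m$. Let $\mathcal W_i$ be the set of $\omega\in W_m$ with $\mu(K_\omega\setminus O_i)\le\frac\beta2\mu(K_\omega)$, and let $\mu_i$ be the total measure of these cells. For large $m$, the function $f^i$ is constant on cells of level $m$, \eqref{eq:block} applies to $\omega\in\mathcal W_i$, and $\mu_i\ge\epsilon/2$ by martingale convergence. Set
\[
f^{i+1}=f^i+\sum_{\omega\in\mathcal W_i}\pm b_\omega .
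\]
Since $b$ has mean zero and $a$ and the eigenfunctions are continuous, we can also arrange that $|S_\lambda(f^{i+1}-f^i)|<A_i-A_{i+1}$ for all $\lambda\le\Lambda_i$ and all signs.

Suppose $x\in K_\omega$ and $|S_\lambda b_\omega(x)|>A/3$. Whatever the other signs are, at least one sign for $b_\omega$ gives $|S_\lambda f^{i+1}(x)|>A/3$. Averaging over signs and using \eqref{eq:block}, we find signs for which $S^*f^{i+1}>A/3$ on a subset of $O_i$ of measure at least $\beta\mu_i/4$. Taking $\Lambda_{i+1}$ large, we obtain $D_{i+1}$ with $\mu(D_{i+1})\ge\mu(D_i)+\beta\mu_i/5$.

The process therefore stops, and $\sum\beta\mu_i\le5$. Call the last function $f$. The increments are martingale differences, so the inequality of von Bahr and Esseen \cite{BE} gives
\[
\|f\|_p^p\le2\sum_i\|f^{i+1}-f^i\|_p^p\le10 .
\]
Hence $\mu\{|f|>M\}\le\epsilon$, and the last set $D_i$ omits at most $2\epsilon$ of $Y$. Copies of $b$ were added only where $|f^i|\le M$, so $\|f\|_\infty\le M+\|b\|_\infty$. Finally, approximate $f$ in $L^2$ by a continuous function with no larger supremum. This changes $S_\lambda f$, $\lambda\le\Lambda_i$, by a uniformly small amount.
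\end{proof}

The passage to a single divergent expansion is a standard category argument.

\begin{lem}\label{lem:baire}
Let $\mathcal B$ be $C(K)$ or $L^p(\mu)$. Suppose that for every integer $k$ there is $g$ in the unit ball of $\mathcal B$ with $\mu\{S^*g\le k\}<1/k$. Then $S^*f=\infty$ almost everywhere for a residual set of $f\in\mathcal B$.
\end{lem}

\begin{proof}
The set $G_k=\{f\in\mathcal B:\mu\{S^*f\le k\}<1/k\}$ is open, because membership is witnessed by finitely many $S_\lambda$. Given $f$ and $\delta>0$, take $g$ for a large integer $k'$. If $S^*g(x)>k'$, then the set of $t$ with $S^*(f+tg)(x)\le k$ has length at most $2k/k'$. Averaging over $t\in[0,\delta]$ gives a $t$ with
\[
\mu\{S^*(f+tg)\le k\}\le1/k'+2k/(k'\delta)<1/k .
\]
So $G_k$ is dense, and every $f\in\bigcap G_k$ has the required property.
\end{proof}

\section{Flows and localized eigenfunctions}\label{sec:local}

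We now convert flows into functions whose spectral behavior can be computed inside a single cell. Fix $n$, and for $y\in X_n$ define
\[
\iota y=(9/5)^{n/2}\sum_{w\in W_n}\Phi(y(w))_w,\qquad[y]=(\iota y)_{01}-(\iota y)_{12}.
\]
The map $\iota$ is an isometry into $L^2(\mu)$, and $[y]$ has mean zero. On the cells $K_{01w}$ and $K_{12w}$, $w\in W_n$, we have
\begin{equation}\label{eq:amplitude}
\begin{aligned}
|[y]|&\lesssim3^{n/2}|y|_w&&\text{everywhere},\\
|[y]|&\gtrsim3^{n/2}|y|_w&&\text{on a fixed proportion of the cell}.
\end{aligned}
\end{equation}
The purpose of the two copies with opposite signs is part (2) of the next lemma. Write $T=-\Delta-\lambda_{n+2}$.

\begin{lem}\label{lem:range}
Let $y\in X_n$.
\begin{enumerate}
\item If $y\in Z$, then $[y]\in\mathcal D_0$ and $T[y]=0$.
\item If $y\perp Z^+$, then $[y]=T\chi$ for some $\chi\in\mathcal D_0$.
\end{enumerate}
\end{lem}

\begin{proof}
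The divergence of $y$ is proportional to the sum of the normal derivatives of $\iota y$, which proves (1).

For (2), let $s\in\dom\Delta$ be any solution of $Ts=0$. For $v\in W_{n+2}$ the function $s\circ F_v$ satisfies the eigenvalue equation for $\lambda_0$. The Gauss-Green formula with $\Phi(I)$ shows that its boundary values are orthogonal to $\R^3_0$, and hence equal. By connectedness $s$ is constant on $V_{n+2}$. So $s\circ F_{01}-s\circ F_{12}$ vanishes on $V_n$ and satisfies the eigenvalue equation for $\lambda_n$. It therefore equals $\iota z$ with $z\in Z^+\cap X_n$, and
\[
\int[y]\,s\,d\mu=\tfrac19\langle y,z\rangle=0 .
\]
In particular, $T\chi=[y]$ has a solution vanishing on $V_0$. By the Gauss-Green formula, its vector of normal derivatives is orthogonal to the boundary values of all solutions $s$. By the Fredholm alternative, those boundary values form the orthogonal complement of the normal derivatives of the Dirichlet eigenfunctions for $\lambda_{n+2}$. We may thus subtract such an eigenfunction from $\chi$ to make its normal derivatives vanish.
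\end{proof}

Say that $L$ is \emph{admissible on $Y$} if $Y$ is a finite union of cells on each of which $a$ and $U$ satisfy the hypothesis in the first sentence of Theorem \ref{thm:main}. For a function $h$ on $K$ put $\|h\|_{(\omega)}=\mu(K_\omega)^{-1/2}\|h\|_{L^2(\mu)}$. The following lemma is first order perturbation theory in a small cell. It needs no information about the spectrum of $L$ as a whole.

\begin{lem}\label{lem:transplant}
Suppose $L$ is admissible on $Y$. For the small cells $K_\omega\subset Y$ there are operators $L_\omega$, each a nonconstant real affine function of $L$, such that the following hold for $y\in X_n$ as $|\omega|\to\infty$.
\begin{enumerate}
\item If $y\perp Z^+$ and $J$ is bounded, then $\|\one_J(L_\omega)[y]_\omega\|_{(\omega)}\to0$.
\item If $y\in Z$, if $(\xi-\tau)y$ is within $\epsilon$ of $(Z^+)^\perp$, and if the Borel set $J$ has distance at least $\eta$ from $\tau$, then
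\[
\limsup\|\one_J(L_\omega)[y]_\omega\|_{(\omega)}\lesssim(\epsilon+2^{-n}\|y\|)/\eta .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $m=|\omega|$. A star denotes evaluation at $\xi=\tau_{\omega01}$. Put
\[
\Lambda=\frac{5^m\lambda_{n+2}+U_*}{a_*},\qquad\sigma=2^{-m-2}(U'_*-\Lambda a'_*),\qquad L_\omega=\frac{a_*}{\sigma}(L-\Lambda),
\]
and $\delta=5^{-m}\sigma$. In both admissible cases $\sigma\ne0$ for large $m$, and $\delta\to0$. Let $\tilde\xi=4\xi+\frac12$, so that $\tilde\xi\circ F_{01}=\tilde\xi\circ F_{12}=\xi$ by \eqref{eq:tau}. The $C^1$ hypothesis gives
\[
\bigl(U-U_*-\Lambda(a-a_*)\bigr)\circ F_\omega=\sigma(\tilde\xi+o(1))
\]
uniformly. Hence for $\varphi\in\mathcal D_0$,
\begin{equation}\label{eq:rescaled}
L_\omega\varphi_\omega=\Bigl((1+o(1))\bigl(\delta^{-1}T\varphi+(\tilde\xi+o(1))\varphi\bigr)\Bigr)_\omega .
\end{equation}
In case (1), write $[y]=T\chi$ by Lemma \ref{lem:range}. Then $[y]_\omega=\delta L_\omega\chi_\omega+o(1)$ in the norm $\|\cdot\|_{(\omega)}$, and $L_\omega\one_J(L_\omega)$ is uniformly bounded.

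In case (2), write $(\xi-\tau)y=g+g'$ with $g\perp Z^+$ and $\|g'\|\le\epsilon$. Then $P_ng\perp Z^+$, so $[P_ng]=T\chi$ with $\chi\in\mathcal D_0$. Since $\xi$ varies by $2^{-n}$ on a cell of level $n$,
\[
(\tilde\xi-\tau)[y]=T\chi+e,\qquad\|e\|_2\lesssim\epsilon+2^{-n}\|y\| .
\]
Apply \eqref{eq:rescaled} to $\varphi=[y]-\delta\chi$. This gives $(L_\omega-\tau)\varphi_\omega=e_\omega+o(1)$, while $\varphi_\omega=[y]_\omega+o(1)$. The spectral theorem completes the proof.
\end{proof}

\section{The standard Laplacian}\label{sec:standard}

For $L=-\Delta$ a single eigenprojection is enough. We apply it to a function concentrated where a circulating current is large, and observe the result where that current is small.

\begin{prop}\label{prop:standard}
Let $L=-\Delta$ and $1\le p<2$. For every $A$ there is a $(p,A)$-block on $K$ with $N=1$.
\end{prop}

\begin{proof}
No nonzero flow in $X_0\oplus\R\zeta$ vanishes on $K_1\cup K_2$. Indeed, such a flow has no current through $q_1$ or $q_2$, so it is a multiple of $\zeta$. Hence there is $h\in X_1$, supported in $K_1\cup K_2$, with $h\perp X_0$ and $\langle h,\zeta\rangle=1$.

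Let $y=\Theta h\in X_{n+1}$, formed with $\Omega_n^+$, and let $z$ be its projection onto $Z$. We have $y\perp X_0$, so $y-z\perp Z^+$. By Lemma \ref{lem:range}, with $n+1$ in place of $n$, the projection onto the eigenvalue $5^{|\omega|}\lambda_{n+3}$ maps $[y]_\omega$ to $[z]_\omega$, for every $\omega$. Also $\langle y,\zeta\rangle=1$ and $\one_0y=0$, so $\one_0z=\one_0\zeta$.

Put $\rho=3^ne^{-H_n}$. By \eqref{eq:amplitude} and Lemma \ref{lem:theta}(1),
\[
\|[y]\|_p^p\lesssim\sum_{v\in\Omega_n^+}\nu(v)\bigl(3^n\nu(v)\bigr)^{p/2-1}\le\bigl(\rho e^{c_0\sqrt n}\bigr)^{p/2-1}.
\]
Next apply Lemma \ref{lem:theta}(2) to $\zeta$ on $K_0$, using $\Omega_n^-$. On this set $\log\nu$ ranges over an interval of length $\lesssim\sqrt n$. So there are a number $s\le e^{-H_n}$ and a set of words $v$, of $\nu$-measure $\gtrsim n^{-1/2}$, on which $s/e\le\nu(v)\le s$ and $|z|_{0v}^2\gtrsim s$. With $t=c(3^ns)^{1/2}$ and $E=\{|[z]|>t\}$, \eqref{eq:amplitude} gives $\mu(E)\gtrsim n^{-1/2}(3^ns)^{-1}$. Therefore
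\[
t^p\mu(E)\gtrsim n^{-1/2}\rho^{p/2-1}\gtrsim n^{-1/2}e^{c_0(1-p/2)\sqrt n}\,\|[y]\|_p^p .
\]
For large $n$, the function $b=At^{-1}[y]$ is a block with $\beta=\mu(E)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}]
If the $S_\lambda$ were uniformly bounded on $L^p$ for some $p<2$, then Definition \ref{def:block} with $N=1$ would give $A^p\beta\lesssim\beta$ for all $A$. This proves (1) for $p<2$, and duality gives the case $p>2$. Part (2) follows from Proposition \ref{prop:standard}, Theorem \ref{thm:criterion} and Lemma \ref{lem:baire}.
\end{proof}

\section{Variable coefficients}\label{sec:variable}

By Lemma \ref{lem:transplant}, an admissible operator acts on circulating currents like multiplication by $\xi$ followed by projection onto $Z^+$. We first find a null vector of this operator whose left half is not orthogonal to $X_0$. It is built from currents in a network whose resistance is proportional to the distance from a vertical line. Put $\vartheta=(3/5)^{1/4}$.

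\begin{lem}\label{lem:weighted}
Let $\varrho=\frac12-\xi$. There is a linear map $\psi:X_0\to Z^+$ with
\[
P_0\psi(I)=I,\qquad\varrho\,\psi(I)\perp Z,\qquad\|\psi(I)-P_n\psi(I)\|\lesssim\vartheta^n|I| .
\]
\end{lem}

\begin{proof}
It suffices to treat each vector of an orthonormal basis. Let $\varrho_n$ equal $\frac12-\tau_w$ on each cell $K_w$ of level $n$, and let $y^n$ minimize $\langle\varrho_ny,y\rangle$ over $y\in I+(Z\cap X_n)$. By Thomson's principle, $y^n$ is the electrical current in a network in which each cell of level $n$ is a star of three equal positive resistors. An electrical current has no cycles, so no edge carries more than the total inflow. Hence the corner currents of $y^n$ on every cell of level at most $n$ are bounded.

Let $K^l=F_2^lK$. Then $\varrho\le2^{-l}$ on $K^l$, and $\varrho\ge2^{-l-2}$ on $K^l\setminus K^{l+1}$. Compare $y^n$ on $K^l$ with the flow of level $l$ that has the same corner currents. This shows that the weighted energy of $y^n$ in $K^l$ is $\lesssim2^{-l}(3/5)^l$. So its unweighted energy in $K^l\setminus K^{l+1}$ is $\lesssim(3/5)^l$ for $l<n$, and in $K^n$ it is $\lesssim(3/5)^n$. Summing,
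\begin{equation}\label{eq:corner}
\|\one_{K^l}y^n\|^2\lesssim(3/5)^l,\qquad l\le n .
\end{equation}
Let $y=\psi(I)$ be a weak limit point of the $y^n$. Then $y\in I+Z$, $\varrho y\perp Z$, and $y$ satisfies \eqref{eq:corner} for all $l$.

Given $n$, put $l=\lfloor n/2\rfloor$, and let $K_w$ be a cell of level $n$ not contained in $K^l$. The flow $z=\one_w(y-P_ny)$ belongs to $Z$, and $\langle y,z\rangle=\|z\|^2$. Hence
\[
0=\langle\varrho y,z\rangle\ge2^{-l-1}\|z\|^2-2^{-n}|y|_w\|z\|,
\]
so $\|z\|\le2^{l+1-n}|y|_w$. Square and sum over these cells, and use \eqref{eq:corner} on $K^l$.
\end{proof}

Let $R$ denote the reflection in the axis $\xi=0$, acting on flows. The cells $K_1$, $K_{01}$, $K_{001}$, which we call $C_0$, $C_1$, $C_2$, form a chain to the left of the axis. Each touches the axis at its corner with index $2$.

\begin{prop}\label{prop:mode}
There is a flow $\check u$, supported in $C_0\cup C_1\cup C_2$, such that $u=\check u-R\check u$ satisfies
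\[
u\in Z,\qquad\xi u\perp Z^+,\qquad\|u-P_nu\|\lesssim\vartheta^n,\qquad P_0\check u\ne0 .
\]
\end{prop}

\begin{proof}
Put $\kappa=3/10$, $(t_0,t_1,t_2,t_3)=(0,-\kappa,1,0)$, and
\[
I^i=t_{i+1}e+t_ie',\qquad e=(1,0,-1),\quad e'=(0,-1,1).
\]
On $C_i$ let $\check u$ be the copy of $\psi(I^i)$ with unchanged currents. The currents match where $C_i$ meets $C_{i+1}$, and they vanish at the two ends of the chain. On the axis they are cancelled by those of $-R\check u$. So $u\in Z$, and the approximation bound follows from Lemma \ref{lem:weighted}.

For any linear functional $\alpha$ on $\R^3_0$ and any number $x$, a direct computation gives
\begin{equation}\label{eq:telescope}
\sum_{i=0}^2x^i\alpha(I^i)=\bigl(\alpha(e)+x\alpha(e')\bigr)(x-\kappa).
\end{equation}
Let $z\in Z^+$ and $z'=z+Rz$. Then $\langle\xi u,z\rangle=-\langle|\xi|\check u,z'\rangle$. Since $z'$ is even, it carries no current across the axis. Its corner currents on all three cells $C_i$ are therefore the same vector $I'=t(1,-1,0)$. On $C_i$, the function $|\xi|$ is $2^{-i-1}$ times the copy of $\varrho$, and energy is scaled by $(3/5)^{i+1}$. Using $\varrho\,\psi(I^i)\perp Z$, we obtain
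\[
\langle|\xi|\check u,z'\rangle=\sum_{i=0}^2\kappa^{i+1}\langle\varrho\,\psi(I^i),I'\rangle ,
\]
which is zero by \eqref{eq:telescope} with $x=\kappa$.

Finally, the even flow $g=(2,-1,-1)\in X_0$ has corner currents $(1,-1,0)$ on each $C_i$. By \eqref{eq:telescope} with $x=3/5$,
\[
\langle\check u,g\rangle=\sum_{i=0}^2\Bigl(\frac35\Bigr)^{i+1}I^i\cdot(1,-1,0)=\frac35\cdot\frac85\cdot\frac3{10}\ne0 .\qedhere
\]
\end{proof}

By \eqref{eq:tau}, the copy $u_w$ satisfies $(\xi-\tau_w)u_w\perp Z^+$. So every cell carries a mode whose eigenvalue is the position of its axis. We combine $k$ generations of these modes. Their sum has norm about $\sqrt k$, while a partial sum cut at the position of the observer has norm about $k$.

\begin{prop}\label{prop:main}
If $L$ is admissible on $Y$, then for every $A$ there is a $(2,A)$-block $b$ on $Y$ with $\|b\|_\infty\le1$.
\end{prop}

\begin{proof}
Fix an integer $D\ge4$ with $12\vartheta^{D-1}<1$. For a large integer $k$ put
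\[
m=Dk,\qquad n'=\lfloor k^{3/2}\rfloor,\qquad n=m+n',\qquad\ell=k^{2/3}.
\]
The map $y\mapsto[y]$ will be taken at level $n$.

\smallskip
\emph{Step 1: two flows of level $m$.}
Let $\gamma=P_0\check u$. For a unit vector $g\in X_0$ put $c_w=\langle\check u_w,g\rangle=\langle\gamma,B_wg\rangle$. Then $c_w^2\lesssim\nu(w)$. As the $B_i$ are symmetric, the sums $\sum_{|w|=j}c_w^2$ for the two vectors $g$ of an orthonormal basis add up to $\sum_{|w|=j}|B_w^*\gamma|^2=|\gamma|^2$. We may thus choose $g$ so that $\sum_{|w|<k}c_w^2\gtrsim k$. Define
\[
f^{(j)}=\sum_{|w|=j}c_wu_w,\qquad f=P_m\sum_{j<k}f^{(j)},\qquad G=P_m\sum_{|w|<k}c_w\check u_w .
\]
We have $\|f^{(j)}\|\lesssim1$, $P_jf^{(j)}=0$ and $\|f^{(j)}-P_{j+d}f^{(j)}\|\lesssim\vartheta^d$. Hence $|\langle f^{(j)},f^{(j+d)}\rangle|\lesssim\vartheta^d$, and
\begin{equation}\label{eq:fG}
\|f\|^2\lesssim k,\qquad\|G\|\lesssim k,\qquad\langle G,g\rangle=\sum_{|w|<k}c_w^2\gtrsim k .
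\end{equation}

Let $\mathcal T$ be the set of the $2^k$ odd multiples of $2^{-k-1}$ in $(-\frac12,\frac12)$. For $\theta\in\mathcal T$ put
\[
f^\theta=\sum_{|w|<k,\ \tau_w>\theta}c_wP_mu_w .
\]
Given $w'\in W_m$, choose $\theta\in\mathcal T$ with $|\theta-\tau_{w'}|\le2^{-k-1}$. Suppose $|w|<k$ and $u_w$ does not vanish on $K_{w'}$. Then $K_{w'}$ lies on one side of the axis of $K_w$. Since $\tau_w\in2^{-k}\mathbb Z$, we have $\tau_w>\theta$ exactly when this is the left side, where $u_w=\check u_w$. So $f^\theta=G$ on $K_{w'}$, and therefore
\begin{equation}\label{eq:select}
\max_{\theta\in\mathcal T}|[f^\theta]|\ge|[G]|\quad\text{on }K .
\end{equation}

\smallskip
\emph{Step 2: removing the large values of $f$.}
We claim that there is $f'\in X_m$ with
\begin{equation}\label{eq:trunc}
\|f-f'\|\le k^{-1},\qquad|f'|_w^2\le e^{-H_m+\ell}\quad\text{for all }w\in W_m .
\end{equation}
Take $d=\lceil C\log k\rceil$ with $\vartheta^d\le k^{-3}$. Write a word of length $m$ as $ww'w''$, where $|w|=j$ and $|w'|=d$. Then
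\[
|P_{j+d}f^{(j)}|_{ww'w''}^2\lesssim\nu(w)\nu(w'').
\]
Delete from $P_{j+d}f^{(j)}$ the cells on which $\nu(w)\nu(w'')>e^{-H_m+\ell/2}$. By Lemma \ref{lem:kusuoka}(2), on such a cell one of $\log\nu(w)+H_{|w|}$ and $\log\nu(w'')+H_{|w''|}$ exceeds $\ell/5$. By Lemma \ref{lem:kusuoka}(3), the deleted part has squared norm $\lesssim3^de^{-ck^{1/3}}$, which decays faster than any power of $k$. The sum over $j<k$ of the remaining parts satisfies \eqref{eq:trunc}.

Now let $y=\Theta f'\in X_n$, formed with $\Omega_{n'}^-$. By Lemma \ref{lem:theta}(1), \eqref{eq:amplitude}, \eqref{eq:fG} and \eqref{eq:trunc},
\begin{equation}\label{eq:input}
\|[y]\|_2^2\lesssim k,\qquad\|[y]\|_\infty^2\lesssim3^ne^{-H_m-H_{n'}+\ell}.
\end{equation}

\smallskip
\emph{Step 3: the spectral projections of $[y]_\omega$.}
Write $\mathcal P_\theta=\one_{(\theta,1)}(L_\omega)$, which is a spectral projection of $L$ on an interval. We show that
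\begin{equation}\label{eq:error}
\limsup_{|\omega|\to\infty}\Bigl\|\max_{\theta\in\mathcal T}\bigl|\mathcal P_\theta[y]_\omega-[f^\theta]_\omega\bigr|\Bigr\|_{(\omega)}\lesssim\sqrt k .
\end{equation}
The flow $r=y-f'$ is orthogonal to $X_m$, and $\|r\|\lesssim\sqrt k$. Its projection onto $Z$ is a combination of the $\zeta_v$ with $m\le|v|<n$. Collect these terms according to the value $\tau=\tau_w$ of the cell $K_w$ of level $m$ containing $K_v$. This gives
\[
y=f+(f'-f)+r_\infty+\sum_\tau r_\tau,\qquad r_\infty\perp Z^+,\quad r_\tau\in Z\cap X_n .
\]
There are at most $2^{m+1}$ values of $\tau$, the $r_\tau$ are supported on different cells, and $\|(\xi-\tau)r_\tau\|\le2^{-m}\|r_\tau\|$. We treat the four terms in turn.

For $|w|<k$, the flow $(\xi-\tau_w)P_mu_w$ is within $C\vartheta^{m-k}$ of $(Z^+)^\perp$, and $|\tau_w-\theta|\ge2^{-k-1}$. Apply Lemma \ref{lem:transplant}(2) to $(\theta,1)$ if $\tau_w<\theta$, and to its complement if $\tau_w>\theta$. Summing over fewer than $3^k$ words and over $2^k$ thresholds, we see that $\mathcal P_\theta[f]_\omega-[f^\theta]_\omega$ contributes at most $C12^k\vartheta^{m-k}\lesssim1$ to \eqref{eq:error}.

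The projections $\mathcal P_\theta$ are nested and there are $2^k$ of them. By the Rademacher-Menshov inequality \cite{KS}, the term $f'-f$ contributes at most $Ck\|f'-f\|\lesssim1$. The term $r_\infty$ contributes nothing, by Lemma \ref{lem:transplant}(1).

For the last term, let $r^\theta$ be the sum of the $r_\tau$ with $|\tau-\theta|<2^{-k-2}$. These sums use disjoint sets of $\tau$ for different $\theta$, so they contribute at most $C(\sum_\theta\|r^\theta\|^2)^{1/2}\lesssim\|r\|$. For the remaining $\tau$, Lemma \ref{lem:transplant}(2) lets us replace $\mathcal P_\theta[r_\tau]_\omega$ by $[r_\tau]_\omega$ or by $0$, with a total error of at most
\[
C4^k2^{-m}\sum_\tau\|r_\tau\|\lesssim4^k2^{-m/2}\|r\|\le\|r\| .
\]
After this replacement the sum is bounded pointwise, for every $\theta$, by $|[\sum_\tau r_\tau]_\omega|$. This proves \eqref{eq:error}.

\smallskip
\emph{Step 4: a large level set of $[G]$.}
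By \eqref{eq:fG}, $\sum_{w\in W_m}|G|_w\,\nu(w)^{1/2}\gtrsim k$ and $\sum_{w\in W_m}|G|_w^2\lesssim k^2$. By the Cauchy-Schwarz inequality, $|G|_w^2\gtrsim k^2\nu(w)$ on a set of $w\in W_m$ of $\nu$-measure $\gtrsim1$. By Lemma \ref{lem:kusuoka}(3) we may also require $|\log\nu(w)+H_m|\le\ell$ on this set. Apply Lemma \ref{lem:theta}(2) with $\Omega_{n'}^+$. We obtain a set of pairs $(w,v)$, whose weights $\nu(w)\nu(v)$ have sum $\gtrsim1$, on which
\[
|G|_{wv}^2\gtrsim k^2\nu(w)\nu(v).
\]
The logarithms of these weights lie in an interval of length $\lesssim k^{3/4}$. They are at least $-H_m-H_{n'}+\ell$, because $c_0\sqrt{n'}\ge2\ell$. Hence there is
\begin{equation}\label{eq:s}
s\ge e^{-H_m-H_{n'}+\ell}
\end{equation}
such that the pairs with weight in $[s,es]$ have total weight $\gtrsim k^{-3/4}$. The number of these pairs is $\gtrsim k^{-3/4}/s$. Put $t=ck(3^ns)^{1/2}$ and $E=\{|[G]|>t\}$. Then \eqref{eq:amplitude} gives
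\begin{equation}\label{eq:weak}
t^2\mu(E)\gtrsim k^{5/4}.
\end{equation}

\smallskip
\emph{Step 5: the block.}
For small cells $K_\omega\subset Y$, the maximum in \eqref{eq:error} exceeds $t/2$ only on a set of measure $\lesssim kt^{-2}\mu(K_\omega)$. By \eqref{eq:weak} this is less than $\frac12\mu(E)\mu(K_\omega)$ when $k$ is large. Together with \eqref{eq:select}, it follows that
\[
\mu\bigl\{x\in K_\omega:\ \max_\theta|\mathcal P_\theta[y]_\omega(x)|>t/2\bigr\}\ge\tfrac12\mu(E)\mu(K_\omega).
\]
Let $b=k^{1/10}t^{-1}[y]$ and $\beta=\mu(E)/4$. By \eqref{eq:input}, \eqref{eq:s} and \eqref{eq:weak},
\[
\|b\|_2^2\lesssim k^{-1/20}\beta,\qquad\|b\|_\infty\lesssim k^{-9/10}.
\]
For large $k$, the function $b$ is therefore a $(2,\frac12k^{1/10})$-block with $\|b\|_\infty\le1$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:main}]
Here $L$ is admissible on $K$. In Theorem \ref{thm:criterion}, fix $\epsilon$ and take the blocks of Proposition \ref{prop:main} with $A\to\infty$. The bound on $\|f\|_\infty$ does not depend on $A$. So the hypothesis of Lemma \ref{lem:baire} holds with $\mathcal B=C(K)$.
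\end{proof}

\section{Generic coefficients and products}\label{sec:generic}

We finish by showing that divergence is the typical behavior among continuous coefficients.

\begin{proof}[Proof of the remaining assertions of Theorem \ref{thm:main}]
Let $\mathcal C$ be either the space of potentials $U\in C(K)$, with $a=1$, or the space of positive densities $a\in C(K)$, with $U=0$. Let $\mathcal C_k$ consist of the coefficients for which some $g$ in the unit ball of $C(K)$ has $\mu\{S^*g\le k\}<1/k$. This inequality is witnessed by finitely many $\lambda$, which we may take outside the spectrum. The corresponding $S_\lambda$ depend continuously on the coefficient, as operators on $L^2(\mu)$. So $\mathcal C_k$ is open.

To see that it is dense, take a coefficient and a level $m$ at which it has small oscillation on every cell. From each cell of level $m$ remove three very small corner cells. The closures of the remainders are pairwise disjoint, and their union $Y$ is a finite union of cells with $\mu(Y)>1-1/(2k)$. By the Tietze extension theorem, a uniformly small change makes the coefficient a nonconstant affine function of $\xi$ on each remainder. Then $L$ is admissible on $Y$. Proposition \ref{prop:main} and Theorem \ref{thm:criterion}, with $\epsilon<1/(4k)$ and $A$ large, show that the new coefficient lies in $\mathcal C_k$. Lemma \ref{lem:baire} applies to every coefficient in $\bigcap_k\mathcal C_k$.
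\end{proof}

\begin{rem}
Every function to which we applied $L$ belongs to $\mathcal D_0$. Both theorems therefore hold, with the same proofs, for Dirichlet boundary conditions.
\end{rem}

\begin{rem}
On a product $K^N$, consider the sum of $L$ in the first variable and the Neumann operator $-\Delta$ in each of the others. A function of the first variable has the same partial sums as on $K$. So the unboundedness in Theorem \ref{thm:standard}(1), and the existence of the divergent expansions in both theorems, carry over to products.
\end{rem}

\begin{rem}
Proposition \ref{prop:mode} uses the reflection that changes the sign of $\xi$. We do not know whether Theorem \ref{thm:main} holds for a linear potential whose gradient is not parallel to a side of $K$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BE}
B.~von Bahr and C.-G. Esseen, \emph{Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$}, Ann. Math. Statist. \textbf{36} (1965), 299--303.

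\bibitem{BK}
M.~T. Barlow and J.~Kigami, \emph{Localized eigenfunctions of the Laplacian on p.c.f. self-similar sets}, J. London Math. Soc. (2) \textbf{56} (1997), 320--332.

\bibitem{Car}
L.~Carleson, \emph{On convergence and growth of partial sums of Fourier series}, Acta Math. \textbf{116} (1966), 135--157.

\bibitem{CS}
F.~Cipriani and J.-L. Sauvageot, \emph{Derivations as square roots of Dirichlet forms}, J. Funct. Anal. \textbf{201} (2003), 78--120.

\bibitem{DOS}
X.~T. Duong, E.~M. Ouhabaz, and A.~Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. \textbf{196} (2002), 443--485.

\bibitem{Fef}
C.~Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. (2) \textbf{94} (1971), 330--336.

\bibitem{FS}
M.~Fukushima and T.~Shima, \emph{On a spectral analysis for the Sierpi\'nski gasket}, Potential Anal. \textbf{1} (1992), 1--35.

\bibitem{HSTZ}
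K.~E. Hare, B.~A. Steinhurst, A.~Teplyaev, and D.~Zhou, \emph{Disconnected Julia sets and gaps in the spectrum of Laplacians on symmetric finitely ramified fractals}, Math. Res. Lett. \textbf{19} (2012), 537--553.

\bibitem{Hun}
R.~A. Hunt, \emph{On the convergence of Fourier series}, Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ. Press, 1968, pp.~235--255.

\bibitem{IR}
M.~Ionescu and L.~G. Rogers, \emph{Complex powers of the Laplacian on affine nested fractals as Calder\'on-Zygmund operators}, Commun. Pure Appl. Anal. \textbf{13} (2014), 2155--2175.

\bibitem{IRS}
M.~Ionescu, L.~G. Rogers, and R.~S. Strichartz, \emph{Pseudo-differential operators on fractals and other metric measure spaces}, Rev. Mat. Iberoam. \textbf{29} (2013), 1159--1190.

\bibitem{IRT}
M.~Ionescu, L.~G. Rogers, and A.~Teplyaev, \emph{Derivations and Dirichlet forms on fractals}, J. Funct. Anal. \textbf{263} (2012), 2141--2169.

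\bibitem{KS}
B.~S. Kashin and A.~A. Saakyan, \emph{Orthogonal series}, Translations of Mathematical Monographs, vol.~75, Amer. Math. Soc., 1989.

\bibitem{KST}
C.~E. Kenig, R.~J. Stanton, and P.~A. Tomas, \emph{Divergence of eigenfunction expansions}, J. Funct. Anal. \textbf{46} (1982), 28--44.

\bibitem{Kig}
J.~Kigami, \emph{Analysis on fractals}, Cambridge Tracts in Mathematics, vol.~143, Cambridge University Press, 2001.

\bibitem{Kus}
S.~Kusuoka, \emph{Dirichlet forms on fractals and products of random matrices}, Publ. Res. Inst. Math. Sci. \textbf{25} (1989), 659--680.

\bibitem{NU}
E.~M. Nikishin and P.~L. Ul'yanov, \emph{On absolute and unconditional convergence}, Uspekhi Mat. Nauk \textbf{22} (1967), no.~3, 240--242.

\bibitem{OSS}
R.~Oberlin, B.~Street, and R.~S. Strichartz, \emph{Sampling on the Sierpinski gasket}, Experiment. Math. \textbf{12} (2003), 403--418.

\bibitem{OS}
K.~A. Okoudjou and R.~S. Strichartz, \emph{Asymptotics of eigenvalue clusters for Schr\"odinger operators on the Sierpi\'nski gasket}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2453--2459.

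\bibitem{Rie}
M.~Riesz, \emph{Sur les fonctions conjugu\'ees}, Math. Z. \textbf{27} (1928), 218--244.

\bibitem{Ste}
E.~M. Stein, \emph{On limits of sequences of operators}, Ann. of Math. (2) \textbf{74} (1961), 140--170.

\bibitem{Str05}
R.~S. Strichartz, \emph{Laplacians on fractals with spectral gaps have nicer Fourier series}, Math. Res. Lett. \textbf{12} (2005), 269--274.

\bibitem{StrBook}
R.~S. Strichartz, \emph{Differential equations on fractals: a tutorial}, Princeton University Press, 2006.

\bibitem{Tit}
E.~C. Titchmarsh, \emph{Eigenfunction expansions associated with second-order differential equations, Part I}, second ed., Clarendon Press, Oxford, 1962.

\end{thebibliography}

\end{document}
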